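\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}{Question}
\numberwithin{equation}{section}

\newcommand{\mcK}{\mathcal{K}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\QU}{\mathbb{QU}}
\newcommand{\Hall}{\mathbb{H}}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}

\begin{document}

\title[A short proof of Vershik's conjecture]{A short proof of Vershik's conjecture on Hall's group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Etedadialiabadi, Gao, Le Ma\^itre and Melleray that Hall's universal locally finite group embeds densely in the automorphism groups of the Urysohn space, its $\Delta$-valued and ultrametric versions, the random graph and the Henson graphs. We show that the conclusion holds for every nontrivial Fra\"iss\'e class that is closed under finite powers and has the extension property for partial automorphisms. No coherence of the extensions is needed. We also prove the extension property for the classes concerned. For metric spaces this is done by a counting argument, which realizes all partial isometries as permutations of the coordinates of a finite cube.
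\end{abstract}

\maketitle

\section{Introduction}

The automorphism groups of many homogeneous structures can be approximated by chains of finite groups. Dense locally finite subgroups were found for the random graph by Bhattacharjee--Macpherson \cite{BM}, for the Urysohn space by Vershik \cite{V}, Pestov \cite{P} and Rosendal \cite{R}, and for free amalgamation classes by Siniora--Solecki \cite{SS}. Vershik \cite{V} conjectured that, in the first two cases, the subgroup can be taken to be Hall's universal locally finite group $\Hall$. Etedadialiabadi, Gao, Le Ma\^itre and Melleray proved this in the following form. The purpose of this paper is to give a simpler proof.

\begin{thm}[{\cite[Theorem 1.1]{EGLM}}]\label{main}
Each of the groups below has a dense subgroup isomorphic to $\Hall$:
\begin{enumerate}
\item $\Iso(\U)$, where $\U$ is the Urysohn space;
\item $\Iso(\QU)$, where $\QU$ is the rational Urysohn space;
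\item $\Iso(\U_\Delta)$, for every countable distance value set $\Delta$;
\item $\Iso(\mathbb{K}^u_R)$ and $\Iso(\U^u_R)$, where $\mathbb{K}^u_R$ and $\U^u_R$ are the countable and the complete ultrametric Urysohn spaces over a nonempty countable set $R\subseteq(0,\infty)$;
\item $\Aut(\mathcal{R})$, where $\mathcal{R}$ is the random graph;
\item $\Aut(H_n)$, where $H_n$ is the $K_n$-free Henson graph and $n\geq 3$.
\end{enumerate}
\end{thm}

There are two arguments in \cite{EGLM}. The first amalgamates finite group actions. It rests on the Ribes--Zalesski\u{\i} theorem and Rosendal's approximation theorem \cite{R} for metric spaces, and on the Herwig--Lascar theorem \cite{HL} for Henson graphs. The second, given for metric and ultrametric spaces, applies to all \emph{omnigenous} groups (Definition~\ref{omni}). It rests on the coherent extension property of \cite{SS}, in which partial automorphisms must be extended compatibly with composition. The simplest route we know in the literature combines this second argument with the combinatorial construction of Hubi\v{c}ka--Kone\v{c}n\'y--Ne\v{s}et\v{r}il \cite{HKN}.

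Our first observation is that coherence can be dispensed with. The ordinary extension property for partial automorphisms (EPPA, Definition~\ref{eppa}) is enough, because an arbitrary choice of extensions to a structure $Y$ gives a true group action on a power of $Y$.

\begin{thm}\label{general}
Let $\mcK$ be a Fra\"iss\'e class of finite relational structures whose limit $M$ has at least two elements. Suppose that $\mcK$ has EPPA and is closed under finite powers. Then every countable omnigenous locally finite group, and in particular $\Hall$, is isomorphic to a dense subgroup of $\Aut(M)$.
\end{thm}

Some hypothesis beyond EPPA should be expected here: examples with EPPA but without a dense locally finite subgroup are announced in \cite[Section 5]{BHK}.

For the classes in Theorem~\ref{main}, closure under powers is immediate. EPPA is known for all of them, by work of Hrushovski \cite{Hr}, Herwig \cite{He1,He2} and Solecki \cite{S}; see also \cite{V,EGLM}. Since it is a substantial part of the problem, we prove it as well. The proof of the metric case in \cite{HKN} builds an edge-labelled graph, removes its non-metric cycles one length at a time, and passes to the path metric. We instead embed the space directly into a finite cube with the supremum metric, rounded up to allowed values, in such a way that each partial isometry is induced by a permutation of the coordinates. Apart from the standard descriptions of $\Hall$ and of the spaces in Theorem~\ref{main}, no outside result is used.

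Several of the ideas have earlier sources. Omnigenous groups, and the recursion along a chain of finite subgroups, come from \cite[Section 5]{EGLM}. Lemma~\ref{power} adapts the Krasner--Kaloujnine embedding into a wreath product \cite{KK}. Padding a set system until partial symmetries extend to permutations is familiar from the combinatorial proofs for graphs \cite{He1,HL}, and our map into the cube is a variant of Fr\'echet's embedding. The passage from graphs to $K_n$-free graphs is a special case of the construction of Hodkinson--Otto \cite{HO}. To our knowledge, Theorem~\ref{general} and the proof of the metric case through Lemma~\ref{count} are new. (Vershik \cite{V} announced an elementary proof of the metric case which, according to \cite{HKN}, remained unpublished.)

In Section~\ref{sec:eppa} we fix terminology and prove EPPA for metric spaces, ultrametric spaces and $K_n$-free graphs. In Section~\ref{sec:hall} we prove Theorem~\ref{general} and deduce Theorem~\ref{main}. Section~\ref{sec:open} records a question.

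\section{Extensions of Finite Structures}\label{sec:eppa}

\subsection{Fra\"iss\'e classes and witnesses}
We work with countable relational languages, and substructures are always induced. If $M$ is the limit of a Fra\"iss\'e class $\mcK$, then the finite substructures of $M$ belong to $\mcK$, and whenever $A\subseteq M$ is finite and $A\subseteq Z\in\mcK$, there is an embedding of $Z$ into $M$ fixing $A$ pointwise. The group $\Aut(M)$ carries the topology of pointwise convergence on the discrete set $M$.

A \emph{distance value set} is a nonempty $\Delta\subseteq(0,\infty)$ such that $\min(r+s,\sup\Delta)\in\Delta$ for all $r,s\in\Delta$. As in \cite{EGLM}, these sets are taken to be countable. A metric space is \emph{$\Delta$-metric} if its nonzero distances lie in $\Delta$, and \emph{$R$-ultrametric} spaces are defined likewise. We regard them as structures with one relation ``$d(x,y)\leq r$'' for each $r\in\Delta$, respectively $r\in R$, so that embeddings are the isometric maps.

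The finite $\Delta$-metric spaces, $R$-ultrametric spaces and $K_n$-free graphs form Fra\"iss\'e classes, with limits $\U_\Delta$, $\mathbb{K}^u_R$ and $H_n$. The positive rationals give $\QU$. Graphs are the same as $\{1,2\}$-metric spaces, with edges at distance $1$, and so $\mathcal{R}=\U_{\{1,2\}}$. Finally, $\U$ and $\U^u_R$ are the completions of $\QU$ and $\mathbb{K}^u_R$. Their isometry groups carry the topology of pointwise convergence for the metric.

\begin{defn}\label{eppa}
A \emph{partial automorphism} of a finite structure $X$ is an isomorphism between two of its substructures. A \emph{witness} for $X$ is a finite structure $Y\supseteq X$ such that each partial automorphism of $X$ extends to an automorphism of $Y$. A class $\mcK$ has \emph{EPPA} if each member of $\mcK$ has a witness in $\mcK$.
\end{defn}

A structure with at most one point is its own witness, and we ignore this case below.

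\subsection{A counting lemma}
Let $P$ be a finite partially ordered set with a \emph{height} function $h\colon P\to\mathbb{R}$, meaning that $s<t$ implies $h(s)<h(t)$. An \emph{up-set} is a subset of $P$ that is closed upwards. We write $\up S$ for the least up-set containing $S$.

\begin{lem}\label{count}
There is a finite family $(U_\omega)_{\omega\in\Omega}$ of up-sets, in which every up-set occurs, with the following property. For each height-preserving order isomorphism $q$ between two subsets of $P$, there is a permutation $\sigma$ of $\Omega$ such that
\[ s\in U_\omega\iff q(s)\in U_{\sigma(\omega)}\qquad(s\in\dom q,\ \omega\in\Omega). \]
\end{lem}

\begin{proof}
Let $t_1<\dots<t_m$ be the values of $h$. The \emph{profile} $\rho(S)$ of a set $S\subseteq P$ is the $m$-tuple whose $i$th entry is the number of minimal elements of $S$ of height $t_i$. Thus $\rho(\up S)=\rho(S)$. We order profiles lexicographically and claim that, for up-sets $U$ and $V$,
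\begin{equation}\label{mono}
U\subsetneq V\ \Longrightarrow\ \rho(U)<\rho(V).
\end{equation}
Choose $v\in V\setminus U$ of least height, say $t_i$. Then $U$ and $V$ have the same elements of height less than $t_i$. So they have the same minimal elements of height less than $t_i$, and each minimal element of $U$ of height $t_i$ is minimal in $V$. The element $v$ is also minimal in $V$, since a smaller element of $V$ would lie in $U$ and force $v\in U$. This proves \eqref{mono}.

Next we assign positive integers $w(U)$ to the up-sets, and $c(\pi)$ to their profiles, so that
\[ \sum_{V\supseteq U}w(V)=c(\rho(U))\qquad\text{for every up-set }U. \]
Go through the profiles in decreasing order. When $\pi$ is reached, the sum $\sum_{V\supsetneq U}w(V)$ is already defined for each $U$ of profile $\pi$, by \eqref{mono}. Take $c(\pi)$ larger than all these sums, and put $w(U)=c(\pi)-\sum_{V\supsetneq U}w(V)$.

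Let $(U_\omega)_{\omega\in\Omega}$ list each up-set $U$ exactly $w(U)$ times. For every $S\subseteq P$,
\[ |\{\omega: S\subseteq U_\omega\}|=|\{\omega:\up S\subseteq U_\omega\}|=c(\rho(S)). \]
If $S\subseteq\dom q$, then $\rho(q(S))=\rho(S)$, so $S$ and $q(S)$ are contained in equally many $U_\omega$. By inclusion--exclusion,
\[ |\{\omega: U_\omega\cap\dom q=S\}|=|\{\omega: U_\omega\cap\rng q=q(S)\}|\qquad(S\subseteq\dom q). \]
As $S$ varies, the sets on either side partition $\Omega$. Let $\sigma$ map each set on the left bijectively onto the corresponding set on the right.
\end{proof}

\subsection{Metric spaces}
We apply the lemma to formal balls (cf.\ \cite{EH}), with the radius as height.

\begin{prop}\label{metric}
The class of finite $\Delta$-metric spaces has EPPA.
\end{prop}

\begin{proof}
Let $X$ be a finite $\Delta$-metric space of diameter $N$. Let $D$ be the set of numbers in $[0,N]$ that are sums of distances of $X$. Then $D$ is finite, $0,N\in D\subseteq\Delta\cup\{0\}$, and $\min(r+s,N)\in D$ for all $r,s\in D$. Order $P=X\times D$ by
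\[ (x,r)\leq(x',s)\iff r+d(x,x')\leq s. \]
This is a partial order with height function $h(x,r)=r$. Take $(U_\omega)_{\omega\in\Omega}$ from Lemma~\ref{count}.

For $t\in[0,N]$, let $\lceil t\rceil$ be the least element of $D$ that is at least $t$. Give $Y=D^\Omega$ the distance
\[ d_Y(y,z)=\Bigl\lceil\,\max_{\omega\in\Omega}|y(\omega)-z(\omega)|\,\Bigr\rceil. \]
If $t,t',t''\in[0,N]$ and $t\leq t'+t''$, then $\lceil t\rceil\leq\min(\lceil t'\rceil+\lceil t''\rceil,N)$, since the right side is an element of $D$ that is at least $t$. Hence $Y$ is a finite $\Delta$-metric space. Permutations of the coordinates are isometries of $Y$.

For $x\in X$ define $f_x\in Y$ by
\[ f_x(\omega)=\min\bigl(\{N\}\cup\{r\in D:(x,r)\in U_\omega\}\bigr). \]
Fix $x,x'\in X$ and $\omega\in\Omega$, and put $s=f_x(\omega)+d(x,x')$. If $s<N$, then $s\in D$ and $(x,f_x(\omega))\in U_\omega$, so $(x',s)\in U_\omega$. Thus $f_{x'}(\omega)\leq s$, which is also true if $s\geq N$. By symmetry, $|f_x(\omega)-f_{x'}(\omega)|\leq d(x,x')$. Equality holds when $U_\omega=\up\{(x,0)\}$, for then $f_x(\omega)=0$ and $f_{x'}(\omega)=d(x,x')$. As $d(x,x')\in D$, the map $x\mapsto f_x$ is an isometric embedding.

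Let $p$ be a partial isometry of $X$. Then $q(x,r)=(p(x),r)$ is a height-preserving order isomorphism from $\dom p\times D$ onto $\rng p\times D$. The permutation $\sigma$ given by Lemma~\ref{count} satisfies $f_{p(x)}(\sigma(\omega))=f_x(\omega)$ for all $x\in\dom p$ and $\omega\in\Omega$. So the isometry $y\mapsto y\circ\sigma^{-1}$ extends $p$.
\end{proof}

For ultrametric spaces the usual embedding into a product suffices.

\begin{prop}\label{ultra}
The class of finite $R$-ultrametric spaces has EPPA.
\end{prop}

\begin{proof}
For each nonzero distance $r$ of $X$, let $X_r$ be the set of classes $[x]_r$ of the equivalence relation $d(x,x')<r$. Give $Y=\prod_rX_r$ the $R$-ultrametric $d(y,z)=\max\{r:y_r\neq z_r\}$ for $y\neq z$. Then $x\mapsto([x]_r)_r$ is isometric. A partial isometry $p$ induces a partial injection $[x]_r\mapsto[p(x)]_r$ of each $X_r$. Extend these to permutations; their product is an isometry of $Y$ extending $p$.
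\end{proof}

\subsection{$K_n$-free graphs}
Following Hodkinson--Otto \cite{HO}, we start from a witness among all graphs and destroy its $n$-cliques.

\begin{prop}\label{henson}
For $n\geq 3$, the class of finite $K_n$-free graphs has EPPA.
\end{prop}

\begin{proof}
Let $X$ be a finite $K_n$-free graph. Proposition~\ref{metric} with $\Delta=\{1,2\}$ gives a graph $B$ that is a witness for $X$. Below, $Q$ ranges over the $n$-cliques of $B$, and $C=\{1,\dots,n-1\}$.

The vertices of $Y$ are the pairs $(v,c)$, where $v\in B$ and $c$ assigns an element of $C$ to each $Q$ containing $v$. Join $(v,c)$ to $(v',c')$ if $v,v'$ are adjacent and $c(Q)\neq c'(Q)$ for every $Q$ containing both. An $n$-clique of $Y$ would project onto some $Q$, and its vertices would assign $n$ distinct elements of $C$ to $Q$. So $Y$ is $K_n$-free.

No $Q$ is contained in $X$, so we can choose injections $\chi_Q\colon Q\cap X\to C$. Setting $c_x(Q)=\chi_Q(x)$ gives an embedding $x\mapsto(x,c_x)$ of $X$ into $Y$.

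Let $p$ be a partial automorphism of $X$, and extend it to $\beta\in\Aut(B)$. For each $Q$, extend the partial injection
\[ \chi_Q(x)\mapsto\chi_{\beta(Q)}(p(x))\qquad(x\in Q\cap\dom p) \]
to a permutation $\pi_Q$ of $C$. The map $(v,c)\mapsto(\beta(v),c')$, where $c'(\beta(Q))=\pi_Q(c(Q))$, is an automorphism of $Y$. It sends $(x,c_x)$ to $(p(x),c_{p(x)})$ for all $x\in\dom p$.
\end{proof}

\section{Hall's Group and Finite Powers}\label{sec:hall}

\subsection{Omnigenous groups}
By Hall's theorem \cite{Ha}, there is a countable locally finite group $\Hall$, unique up to isomorphism, in which every finite group embeds and every isomorphism between finite subgroups is induced by a conjugation.

\begin{defn}[\cite{EGLM}]\label{omni}
A group $\Gamma$ is \emph{omnigenous} if every embedding $\psi$ of a finite subgroup $L\leq\Gamma$ into a finite group $F$ extends to a homomorphism of some finite subgroup $L'$, with $L\leq L'\leq\Gamma$, onto $F$.
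\end{defn}

Hall's group is omnigenous. Indeed, take an embedding $j\colon F\to\Hall$. After a conjugation, $j\circ\psi$ is the identity on $L$, and then $j^{-1}\colon j(F)\to F$ extends $\psi$.

\subsection{Extending an action to a power}
For a structure $Y$ and a nonempty finite set $I$, the \emph{power} $Y^I$ is the structure on the functions $I\to Y$ in which a relation holds exactly when it holds in every coordinate. Permuting the coordinates gives an automorphism of $Y^I$. So does applying an automorphism of $Y$ in each coordinate.

\begin{lem}\label{power}
Let $\mcK$ have EPPA and be closed under finite powers, and let $A\in\mcK$ have at least two elements. Let $G\leq L$ be finite groups, with $G$ acting by automorphisms on a substructure $X\subseteq A$. Then $A$ has a witness $Z\in\mcK$ on which $L$ acts faithfully by automorphisms, extending the action of $G$ on $X$.
\end{lem}

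\begin{proof}
Let $Y\in\mcK$ be any witness for $A$, and let $Z=Y^L$. The group $L$ acts on $Z$ by $(k\cdot z)(l)=z(k^{-1}l)$, and the action is faithful because $|Y|\geq2$.

Fix a set $T\subseteq L$ such that each $l\in L$ is uniquely a product $g_lt$ with $g_l\in G$ and $t\in T$. Choose any $\alpha_l\in\Aut(Y)$ extending the automorphism $x\mapsto g_l^{-1}x$ of $X$, and define
\[ e\colon Y\to Z,\qquad e(y)=(\alpha_l(y))_{l\in L}. \]
This is an embedding, since each of its coordinates is an automorphism. For $g\in G$ we have $g_{g^{-1}l}=g^{-1}g_l$. Hence, for $x\in X$,
\[ (g\cdot e(x))(l)=\alpha_{g^{-1}l}(x)=g_l^{-1}gx=e(gx)(l). \]
So once $Y$ is identified with $e(Y)$, the action of $L$ extends that of $G$ on $X$. Finally, for $\beta\in\Aut(Y)$, the automorphism $(\alpha_l\beta\alpha_l^{-1})_{l\in L}$ of $Z$ sends $e(y)$ to $e(\beta(y))$. Thus $Z$ is still a witness for $A$.
\end{proof}

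\begin{proof}[Proof of Theorem~\ref{general}]
Let $\Gamma=\{\gamma_0,\gamma_1,\dots\}$ be omnigenous and locally finite, and let $M=\{m_0,m_1,\dots\}$. We construct increasing sequences of finite subgroups $G_i\leq\Gamma$ and finite substructures $X_i\subseteq M$, with actions of $G_i$ on $X_i$ by automorphisms, each extending the previous one, such that
\begin{enumerate}[(i)]
\item $\gamma_i\in G_{i+1}$ and $m_i\in X_{i+1}$;
\item $G_i$ acts faithfully on $X_{i+1}$;
\item each partial automorphism of $X_i$ is induced by an element of $G_{i+1}$.
\end{enumerate}
Start with $G_0=\{1\}$ and any two-element $X_0$. Given $G_i$ and $X_i$, apply Lemma~\ref{power} with $G=G_i$, $X=X_i$, $L=\langle G_i,\gamma_i\rangle$ and $A=X_i\cup\{m_i\}$. Embed the resulting witness into $M$ over $A$, and call it $X_{i+1}$. The faithful action of $L$ is an embedding $L\to\Aut(X_{i+1})$. As $\Gamma$ is omnigenous, it extends to a homomorphism of a finite subgroup $G_{i+1}$ of $\Gamma$ onto $\Aut(X_{i+1})$. This action satisfies (i)--(iii).

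By (i), the union of these actions is an action of $\Gamma$ on $M$ by automorphisms. By (ii) it is faithful. If $g\in\Aut(M)$ and $E\subseteq M$ is finite, then $E\cup g(E)$ lies in some $X_i$, and by (iii) an element of $\Gamma$ agrees with $g$ on $E$. So the image of $\Gamma$ is dense.
\end{proof}

\subsection{Vershik's conjecture}
To reach the complete spaces we need a standard approximation, due to Cameron--Vershik \cite{CV} in the rational case.

\begin{lem}\label{completion}
Let $M$ be $\QU$ or $\mathbb{K}^u_R$, with completion $\overline M$. If $\Gamma$ is a dense subgroup of $\Iso(M)$, then extension by continuity embeds $\Gamma$ densely in $\Iso(\overline M)$.
\end{lem}

\begin{proof}
Only density needs proof, and it can be tested on points of $M$. Fix $g\in\Iso(\overline M)$, distinct $a_1,\dots,a_k\in M$, and a rational $\varepsilon>0$ smaller than all distances between them. Choose $c_i\in M$ with $d(c_i,g(a_i))<\varepsilon$. It suffices to find $b_i\in M$ with $d(b_i,b_j)=d(a_i,a_j)$ and $d(b_i,c_i)\leq\varepsilon$. For then, by homogeneity and density, some $\gamma\in\Gamma$ sends each $a_i$ to $b_i$, and $d(\gamma(a_i),g(a_i))<2\varepsilon$.

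In the ultrametric case $d(c_i,c_j)=d(a_i,a_j)$, so take $b_i=c_i$. In the rational case, adjoin new points $b_1,\dots,b_k$ to $\{c_1,\dots,c_k\}$, with
\[ d(b_i,b_j)=d(a_i,a_j),\qquad d(b_i,c_j)=\varepsilon+\min_l\bigl(d(a_i,a_l)+d(c_l,c_j)\bigr). \]
The triangle inequalities follow from $|d(c_l,c_m)-d(a_l,a_m)|\leq2\varepsilon$ for all $l,m$. Embed this finite rational metric space into $\QU$ over $\{c_1,\dots,c_k\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A finite power of a $\Delta$-metric or $R$-ultrametric space carries the maximum metric, so it is a space of the same kind. A power of a $K_n$-free graph is $K_n$-free, since projection to a coordinate takes an $n$-clique to an $n$-clique. These three classes have EPPA by Propositions \ref{metric}, \ref{ultra} and \ref{henson}. Theorem~\ref{general} therefore applies to $\U_\Delta$, including $\QU$ and $\mathcal{R}$, to $\mathbb{K}^u_R$, and to $H_n$. Lemma~\ref{completion} gives the remaining cases $\U$ and $\U^u_R$.
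\end{proof}

The proof works unchanged with any countable omnigenous locally finite group in place of $\Hall$. It thus also recovers the dense embeddings of these groups in \cite[Section 5]{EGLM}, and extends them to the Henson graphs.

\section{An Open Problem}\label{sec:open}

Our argument treats Hall's group and the other omnigenous groups alike. We do not know whether they can behave differently for classes that are not closed under powers.

\begin{ques}
Let $M$ be the limit of a Fra\"iss\'e class of finite relational structures, and suppose that $\Hall$ embeds densely in $\Aut(M)$. Does every countable omnigenous locally finite group embed densely in $\Aut(M)$?
\end{ques}

\end{document}
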